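\documentclass[prd,nofootinbib,a4paper]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\sumint}[1]{\sum\hspace{-4.5mm}\int_{#1}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cY}{{\cal Y}}

\begin{document}

\title{Medium corrections to the \textit{CP}-violating parameter in leptogenesis\\ at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The medium correction to the CP-violating parameter in the decay of a Majorana neutrino of mass $M$ is known at leading order for any ratio $T/M$. Its Standard Model radiative corrections are known only in vacuum and for the first power corrections at $T\ll M$. Here we derive the order-$g^2$ correction for hierarchical neutrino masses \textit{without} expanding in $T/M$. The CP-violating rate is the square of the spectral function which governs neutrino production, plus an exchange term which we reduce to finite integrals over two causal two-body cuts. At low temperature the exchange term contains a contribution of order $g^2T^3/M^3$. It corresponds to no local operator and is missing from the existing expansions. We obtain it in closed form. At order $T^2/M^2$ we confirm the known hypercharge and Higgs self-coupling terms, but find an SU(2) coefficient half as large as the published one.
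\end{abstract}

\maketitle

\section{Introduction}

In thermal leptogenesis \cite{FY} the lepton asymmetry is produced by heavy Majorana neutrinos which decay inside a plasma, and the plasma modifies their CP-violating parameter $\epsilon$. The first calculations of this effect gave a correction quadratic in the distribution functions \cite{Covi,Giudice}. Garny, Hohenegger and Kartavtsev showed that causal products give instead the linear factor $1-f_\ell+f_\phi$ \cite{GHK}, in agreement with nonequilibrium field theory (see also \cite{Beneke,Anisimov}). This leading-order result has since been extended to include cuts through the heavier neutrinos \cite{Other}, thermal masses \cite{Kiessig,Frossard} and resummed self-energies \cite{GKT}.

Much less is known at next-to-leading order (NLO), that is at order $g^2$, where $g^2$ stands for $g_1^2$, $g_2^2$, the squared top Yukawa coupling $h_t^2$ or the Higgs self-coupling $\lambda$. The CP-even production rate has been computed for $T\ll M$ \cite{Salvio,LS} and for $T\sim M$ \cite{Laine}. For the CP-odd rate, B\"odeker and Sangel derived a relation to a three-point spectral function and evaluated it at NLO for $T=0$ \cite{BS}. Biondini, Brambilla and Vairo matched the asymmetry onto local operators and obtained the terms of order $T^2/M^2$ and the top-quark term of order $T^4/M^4$ \cite{BBV}. Particular classes of graphs were studied in \cite{Fong,Racker,Blazek}. To our knowledge the NLO rate at general $T/M$ has not been obtained. Here we derive it, starting from the relation of \cite{BS}. The result is eqn.~\eqref{main}. Its low temperature limit, eqn.~\eqref{final}, shows that the CP-odd rate, unlike the CP-even one, does not have an expansion in local operators.

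In section \ref{sec:def} we define the CP-violating parameter through spectral functions. In section \ref{sec:graphs} we recall the leading order and classify the NLO graphs, and in section \ref{sec:cuts} we compute their causal cuts. Section \ref{sec:rest} gives explicit expressions for a neutrino at rest. The limits of zero and of low temperature are worked out in sections \ref{sec:vac} and \ref{sec:low}. Finally, section \ref{sec:kin} contains the kinetic equations.

\section{\label{sec:def}CP-violating parameter and spectral functions}

We consider the lightest Majorana neutrino $N_1$, with mass $M$ and four-momentum $K=(E,{\bf k})$. It couples through $-h_{1i}\bar N_1J_i+h.c.$ to the operators $J_i=\tilde\phi^\dagger\ell_i$. The heavier neutrinos are integrated out. This leaves the Weinberg operator $O\sim JJ$ with an $\overline{\rm MS}$ coefficient $C_{ij}(\bar\mu)$, equal to $\sum_{I\neq1}h_{Ii}h_{Ij}/M_I$ at tree level. The Higgs potential is $\lambda(\phi^\dagger\phi)^2$, and of the Standard Model Yukawa couplings we keep only $h_t$. We assume $M\gg gT$, so that no resummation is required.

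We denote the Bose and Fermi distributions by $f_B$ and $f_F$, for either sign of their argument. For the thermal two-body phase space we write
\begin{equation}\label{cut}
\langle F\rangle_K=\frac2\pi\int d^4p\;{\rm sgn}(p^0)\,{\rm sgn}(r^0)\,\delta(p^2)\,\delta(r^2)\,\big[1-f_F(p^0)+f_B(r^0)\big]\,F\,,\qquad r=K-p\,,
\end{equation}
where $p$ is the lepton and $r$ the Higgs momentum. In vacuum $\langle1\rangle_K=1$ inside the forward light cone.

Two results from the literature are our starting point. Both hold at lowest order in $h$ and to all orders in $g$. First, the relaxation rate of $N_1$ is \cite{BSW}
\begin{equation}
\gamma_N=\frac{(hh^\dagger)_{11}}{4\pi E}\,K\cdot s\,,
\end{equation}
where $\slashed s(K)$ is the spectral function of $J$, normalized such that $s^\mu=\langle p^\mu\rangle_K$ at leading order. Second, the rate at which a deviation of $N_1$ from equilibrium generates a charge with flavour generator $T_a$ is \cite[eqn.~(3.36)]{BS}
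\begin{equation}
\gamma_{a{\bf k}}=\frac{M}{4E}\,\Im(hT_aC^\dagger h^T)_{11}\;\rho\,.
\end{equation}
Here $\rho$ is the spectral function of the imaginary-time correlator $\Gamma(K_1,K_2)=\langle J(K_1)J(K_2)O^\dagger\rangle$ at $K_1=-K_2=\pm K$. By the spectral representation \cite[eqn.~(3.30)]{BS} it is a double discontinuity,
\begin{equation}\label{dd}
\rho\propto\cS\propto\sum_{\sigma_1,\sigma_2=\pm}\sigma_1\sigma_2\,\Gamma\big(E+i\sigma_1\eta_1,{\bf k};\,-E+i\sigma_2\eta_2,-{\bf k}\big)\,,\qquad 0<\eta_1\ll\eta_2\to0\,.
\end{equation}
We normalize $\cS$ to $M^2/4$ at leading order in vacuum. The CP-violating parameter in the medium is the ratio of the two rates:
\begin{equation}\label{eps}
\frac{\epsilon^{th}}{\epsilon^{vac}}=\frac{2\,\cS}{K\cdot s}\,,\qquad
\epsilon^{vac}=-\frac{3M}{16\pi}\frac{\Im(hT_aC^\dagger h^T)_{11}}{(hh^\dagger)_{11}}\,.
\end{equation}

\section{\label{sec:graphs}Factorizable and exchange graphs}

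At leading order each $J$ is joined to $O^\dagger$ by one lepton--Higgs loop, so that $\Gamma\propto I(K_1)\cdot I(K_2)$ with
\begin{equation}
I(K)=\sumint{p}\slashed p\,\Delta(p)\Delta(r)\,,\qquad \Delta(p)=-\frac1{p^2}\,.
\end{equation}
For two strings of Dirac matrices we use the product $A\cdot A'=\frac14{\rm Tr}(A\tilde A')$, where the tilde reverses the order. Traces containing $\gamma_5$ vanish for lack of four independent vectors. The discontinuity of $I$ is $i\slashed s/8\pi$ \cite{Weldon} and $I(-K)=-I(K)$. The sum in eqn.~\eqref{dd} thus gives $-s^2/(8\pi)^2$, that is $\cS=s^2$. For a neutrino at rest $s=WK/2$, and one recovers the result of \cite{GHK},
\begin{equation}\label{W}
\epsilon^{th}/\epsilon^{vac}=W\equiv1-f_F(M/2)+f_B(M/2)\,.
\end{equation}

At NLO there are three classes of graphs.

In the first class the correction stays within one of the two loops. These graphs, which include all those with top quarks, replace $s$ in $s^2$ by its NLO value. We treat this two-point function as known input. The component $K\cdot s$ is given for arbitrary $T/M$ in \cite{Laine}, and it is all that is needed if ${\bf k}=0$ or $T\ll M$. Otherwise the second component of $s$ enters as well. It is the helicity dependence of the production rate, see \cite{Laine22}.

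In the second class a gauge boson is exchanged between the loops. The Higgs fields in $O^\dagger$ can be contracted in two ways, which give the isospin factor $({\rm Tr}\,1)^2+{\rm Tr}\,1=6$ at leading order. With an SU(2) exchange this becomes $({\rm Tr}\,T^a)^2+{\rm Tr}\,T^aT^a=3/2$. Hypercharge exchange gives a relative factor $1/4$ as well. The graphs are therefore those of an abelian theory in which lepton and Higgs have charges $\pm e$, with
\begin{equation}\label{e2}
e^2=\tfrac14(g_1^2+g_2^2)\,.
\end{equation}

In the third class the two Higgs lines meet in a quartic vertex. They form an isospin triplet, so the vertex and the symmetry factor give $-2\lambda$. Altogether
\begin{equation}\label{Gamma}
\Gamma\propto I(K_1)\cdot I(K_2)-e^2\sumint{L}\Delta(L)\,V_g^\mu(K_1,L)\cdot V_{g\mu}(K_2,-L)-2\lambda\sumint{L}V_\lambda(K_1,L)\cdot V_\lambda(K_2,-L)\,,
\end{equation}
where $I$ now includes the first class. The triangles $V_i$, $i=g,\lambda$, are obtained from the one-loop $I$ by replacing $\slashed p$ with
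\begin{equation}\label{v}
v_g^\mu=\frac{(\slashed p+\slashed L)\gamma^\mu\slashed p}{(p+L)^2}-\frac{(2r+L)^\mu\slashed p}{(r+L)^2}\,,\qquad v_\lambda=\frac{\slashed p}{(r+L)^2}\,.
\end{equation}
On contraction with $L_\mu$ each of the two terms in $V_g^\mu$ gives $I(K)-I(K+L)$. Hence $L_\mu V_g^\mu=0$, and eqn.~\eqref{Gamma} is gauge independent. Under reversal of all momenta $V_g$ is even and $V_\lambda$ is odd. The two exchange terms can then be treated together if we define
\begin{equation}
\kappa_g=e^2\,,\quad\kappa_\lambda=-2\lambda\,,\qquad\cD_g=\kappa_g\Delta(L)\,,\quad\cD_\lambda=\kappa_\lambda\,.
\end{equation}

\section{\label{sec:cuts}Causal cuts of the exchange graphs}

Let $L=(l^0,{\bf l})$ and $B=K+L=(b^0,{\bf b})$. The triangle $V(K,L)$ has cuts where $k^0$, $b^0$ or $l^0$ is real. For $\Im l^0>0$ it has three boundary values $V_1,V_2,V_3$, for which the signs of $(\Im k^0,\Im b^0)$ are $(+,+)$, $(-,+)$ and $(-,-)$. Their differences are two-body cuts,
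\begin{equation}\label{XY}
V_1-V_2=\frac{i}{8\pi}X\,,\quad X=\langle v\rangle_K\,,\qquad\quad V_2-V_3=\frac{i}{8\pi}Y\,,\quad Y=\langle\cY\rangle_B\,.
\end{equation}
In $Y$ we have $p+r=B$ and
\begin{equation}\label{vbar}
\cY_g^\mu=\frac{\slashed p\gamma^\mu(\slashed p-\slashed L)}{(p-L)^2}-\frac{(2r-L)^\mu\slashed p}{(r-L)^2}\,,\qquad\cY_\lambda=\frac{\slashed p}{(r-L)^2}\,.
\end{equation}
For real frequencies all uncut propagators, and $\cD$, are evaluated at $l^0+i0$. Both $X_g$ and $Y_g$ are transverse. Note that $X$ is analytic in the upper half $l^0$ plane.

We now write the Matsubara sum over $l^0$ in eqn.~\eqref{Gamma} as a contour integral with weight $f_B(l^0)$. The summand has cuts along $\Im l^0=0$, $\Im(k_1^0+l^0)=0$ and $\Im(k_2^0-l^0)=0$. On the last two the weight becomes $-f_F(b^0)$, since $k_{1,2}^0$ are fermionic. By reversal of momenta, the second triangle is expressed through the same $V_n$ with all signs of the imaginary parts flipped. We insert this into eqn.~\eqref{dd} and collect the terms with $\Im l^0>0$.

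On the first cut both signs $\sigma_1,\sigma_2$ are free. On the second cut $\sigma_1=-$, and the sign of $\Im(k_2^0-l^0)$ is $\sigma_2$ because $\eta_2\gg\eta_1$. On the third cut $\sigma_2=+$ and $\Im(k_1^0+l^0)>0$. The three cuts give, in this order,
\begin{align}
&-f_B(l^0)\,(V_1-V_3)^2-f_F(b^0)\,(V_2-V_3)\cdot(V_1-V_3)-f_F(b^0)\,(V_1-V_2)\cdot(V_2-V_3)\nonumber\\
&\qquad=-\big[f_B(l^0)+f_F(b^0)\big](V_1-V_3)^2+f_F(b^0)\,(V_1-V_2)^2\,.
\end{align}
The opposite ordering of $\eta_1,\eta_2$ only interchanges the last two terms of the first line. The terms with $\Im l^0<0$ are minus the complex conjugates. With $Z=X+Y$ we find that the exchange graphs add to $\cS$ the amounts
\begin{equation}\label{real}
\cS_i=2\int\!\frac{d^4L}{(2\pi)^4}\,\Im\Big\{\cD_i\Big[\big(f_B(l^0)+f_F(b^0)\big)Z_i^2-f_F(b^0)X_i^2\Big]\Big\}\,.
\end{equation}
The squares include the contraction of the index $\mu$ and involve no complex conjugation.

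Because $X$ is analytic, the last term can be turned back into a sum over fermionic frequencies $b^0=i\pi T(2n+1)$, with $l^0=b^0-E$. This sum contains the only ultraviolet divergence. At large $L$ we have $X_\lambda\to\slashed s/L^2$ and $X_g^\mu\to\Sigma^\mu\slashed s/L^2$, where $\Sigma^\mu=\slashed L\gamma^\mu-L^\mu$. In $D=4-2\varepsilon$ dimensions $\Sigma^\mu\Sigma_\mu=-(D-1)L^2$, so that $X_g^2\to(D-1)s^2/L^2$. We subtract this behaviour and add it back using the fermionic sum-integral of $1/(B^2)^2$, which is $(1/\varepsilon+\cL_T)/16\pi^2$ with $\cL_T=2\ln(\bar\mu e^{\gamma_E}/\pi T)$. The pole is proportional to $s^2$ and renormalizes $C_{ij}$. We arrive at
\begin{align}\label{main}
\cS=s^2\bigg[1+\frac{e^2(2-3\cL_T)-2\lambda\cL_T}{16\pi^2}\bigg]
&+\sumint{\{B\}}\bigg[\cD_gX_g^2+\cD_\lambda X_\lambda^2+\frac{(3e^2+2\lambda)s^2}{(B^2)^2}\bigg]\nonumber\\
&+2\int\!\frac{d^4L}{(2\pi)^4}\,\big[f_B(l^0)+f_F(E+l^0)\big]\,\Im\big\{\cD_gZ_g^2+\cD_\lambda Z_\lambda^2\big\}\,.
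\end{align}
Together with eqn.~\eqref{eps} this is the NLO CP-violating parameter for arbitrary $T/M$ and ${\bf k}$. Each of the cuts $X$ and $Y$ carries the linear factor of \cite{GHK}.

It remains to check that eqn.~\eqref{main} is finite. In the sum no denominator vanishes, since $\Im l^0\neq0$. In the integral the statistical factor cuts off large $|l^0|$. For large $|{\bf l}|$ at fixed $l^0$, $X$ is real and $Y$ is exponentially small. The pole of $f_B$ is cancelled by the imaginary part, which is a discontinuity in a bosonic frequency and vanishes at $l^0=0$. In the rest frame of $K$ the denominators in eqns.~\eqref{v} and \eqref{vbar} are linear in one angular variable. Singularities can therefore arise only on the cones $L^2=0$ and $B^2=0$. Up to logarithms they behave as follows.

\begin{itemize}
\item For $L^2\to0$ the cuts diverge logarithmically when $p$ or $r$ is parallel to $L$. In $Z_g^\mu$ the coefficient of the logarithm is then proportional to $L^\mu$. By transversality $Z_g^2$ has a finite limit, with corrections of order $L^2\ln^2L^2$. The pole of $\Delta$ can thus be integrated. For $Z_\lambda$ there is no such pole.
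\item For $B^2\to0$ there are only logarithms, including one from the Bose factor of a soft Higgs. Where the two cones meet, this Higgs also produces terms $U$ in $Y_\lambda$ and $L^\mu U$ in $Y_g^\mu$, with $U=O(1/\varrho)$ and $\varrho=\max(|L^2|,|B^2|)$. By transversality the latter contributes $U^2$ to $\Delta Z_g^2$. The momenta on the cut are nearly collinear, $p\cdot p'=O(B^2)$, so $U^2=O(1/\varrho)$. This is integrable in the two variables $L^2$ and $B^2$.
\item For $L\to0$ the eikonal terms of order $1/L$ cancel between $X$ and $Y$. Hence $Z=O(1)$ and the integrand is at most $O(T/L^3)$.
\item For $B\to0$ both $X$ and $Y$ are $O(1/B)$, which is again integrable.
\end{itemize}
No thermal mass or other regulator is needed.

\section{\label{sec:rest}Decay at rest}

From here on we set $M=1$ in intermediate steps. For ${\bf k}=0$ we take ${\bf l}={\bf b}$ along the third axis, with $l=|{\bf l}|$, and write $a_\pm=a^0\pm a^3$ for any vector. Then $b_\pm=1+l_\pm$. After the azimuthal average, the components of $X_g^\mu$ transverse to this axis and along $n=(l,0,0,l^0)$ take the form
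\begin{equation}
X_g^j=\gamma^j\sum_\pm X_\pm\frac{1\pm\gamma^0\gamma^3}2\,,\qquad n_\mu X_g^\mu=L^2\slashed x\,.
\end{equation}
Here $x$, like $X_\lambda$, is a vector in the $(0,3)$ plane. The same decomposition holds for $Y$, $Z$ and $\cY$, with longitudinal parts $y$, $z$ and $\hat y$. The squares become
\begin{equation}\label{squares}
\cD_gX_g^2=\kappa_g\Big(x_+x_--\frac{2X_+X_-}{L^2}\Big)\,,\qquad\cD_\lambda X_\lambda^2=\kappa_\lambda X_{\lambda+}X_{\lambda-}\,.
\end{equation}
Inserting $p_\pm=(1\pm c)/2$ into eqn.~\eqref{v}, and sending $c\to-c$ in the terms with $(r+L)^2$, gives
\begin{equation}
\big\{X_\pm,\;L^2x_\pm,\;X_{\lambda\pm}\big\}=\frac W4\int_{-1}^1\!dc\,\frac{\big\{-(1\mp c)(1\pm c+l_\pm),\;\;\pm2c(l-l^0c)\mp L^2(1\pm c),\;\;1\mp c\big\}}{B\cdot L-lc}\,.
\end{equation}
These integrals are elementary:
\begin{equation}\label{Xexp}
\frac{X_\pm}W=\frac{b_\pm}{2l^2}\Big(\frac{L^2b^0}{l}Q-l^0\Big)\,,\qquad
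\frac{x_\pm}W=\frac{l\pm2b^0}{2l^2}+\alpha_\pm Q\,,\qquad
\frac{X_{\lambda\pm}}W=\pm\frac1{2l}\mp\frac{l_\mp b_\pm}{2l^2}Q\,,
\end{equation}
where
\begin{equation}
Q=\tfrac12\big(\ln l_+-\ln l_-+\ln b_--\ln b_+\big)\,,\qquad\alpha_\pm=\mp\frac{b_\pm}{2l^3}\big(2l^0b^0-l^2\mp l^0l\big)\,.
\end{equation}

On the second cut we have $p_\pm=b_\pm(1\pm c)/2$ and $r_\pm=b_\pm-p_\pm$. The denominators are $d_r=1-2r^0-i0$ and $d_p=1-2p^0-i0$, and eqn.~\eqref{vbar} gives
\begin{equation}\label{Yker}
\cY_\pm=-\frac{p_\pm(1-r_\mp)}{d_r}-\frac{p_+p_-}{d_p}\,,\qquad
\hat y_\pm=p_\pm\Big(\frac{\pm1-c-1/l}{d_r}+\frac{1/l-c}{d_p}\Big)\,,\qquad
\cY_{\lambda\pm}=\frac{p_\pm}{d_p}\,.
\end{equation}
These kernels are to be integrated with
\begin{equation}\label{measure}
\langle F\rangle_B=\bigg[\theta(B^2)\int_{|c|<1}-\;\theta(-B^2)\int_{|c|>1}\bigg]\frac{dc}2\,\big[1-f_F(p^0)+f_B(r^0)\big]F\,.
\end{equation}
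The integral in eqn.~\eqref{main} is now two-dimensional, and its integrand consists of elementary functions and one-dimensional integrals.

The vacuum part $Y_0$ of $Y$ vanishes for spacelike $B$. Inside the forward cone it is
\begin{equation}\label{Y0}
Y_{0\pm}=\frac{b_\pm}{2l^2}\Big(\frac{L^2b^0}{l}Q'+B\cdot L\Big)\,,\qquad
y_{0\pm}=b_\pm\frac{l\mp2b^0}{2l^2}+\alpha_\pm Q'\,,\qquad
Y_{0\lambda\pm}=\mp\frac{b_\pm}{2l}\mp\frac{l_\mp b_\pm}{2l^2}Q'\,,
\end{equation}
with $Q'=\frac12(\ln l_--\ln l_+)$. The vacuum value $Z_0$ of $Z$ thus contains only $Q+Q'=\frac12\ln(b_-/b_+)$, and its transverse part is
\begin{equation}\label{Z0}
Z_{0\pm}=\frac{b_\pm L^2}{2l^2}\Big[1+\frac{b^0}{2l}\ln\frac{b_-}{b_+}\Big]\,.
\end{equation}
Inside the forward cone $Z_0$ is therefore \textit{real}, and $\cD_gZ_0^2$ has \textit{no pole} at $L^2=0$. This is in line with the factorization of the asymmetry in gauge scatterings found in \cite{Fong}.

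\section{\label{sec:vac}Zero temperature limit}

The vacuum correction was first computed in \cite{BS}. We rederive it in two independent ways in order to test eqn.~\eqref{main}.

At $T=0$ the properties just stated reduce eqn.~\eqref{real} to $\cS_g=-2\int d^4L\,(2\pi)^{-4}\,\Im\cD_gX_g^2$, taken over $l^0<0$ and $B^2<0$. We use a cutoff $2l<S$. Comparing the integral of $1/(L^2)^2$ in the two regularizations shows that $\ln S^2$ corresponds to $\cL+4/3$, where $\cL=\ln(\bar\mu^2/M^2)$. In the following we quote $4\cS_g$ in units of $e^2/16\pi^2$.

On the light cone $X_\pm=b_\pm/2l$, and the pole of $\Delta$ contributes $8(\ln S-S+1)$. The rest comes from $\Im Q=\pi/2$ in the region $0<u<1$, $w>0$, where $u=b_+$ and $w=-b_-$. With $t=uw/(u+w)^2$ it equals
\begin{gather}
-8\int du\,dw\,\Big[A_2\ln\frac{1-u}u+A_2\ln\frac w{1+w}+A_1\Big]\,,\\
A_2=t\big[(5-24t)(1-uw)-3(u-w)(1-8t)\big]\,,\qquad A_1=(12t-\tfrac12)\frac{u-w}{u+w}-(u+w)\,t\,(5-24t)\,.\nonumber
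\end{gather}
Both $A_n$ are polynomials in $1/(u+w)$ at fixed $u$ or $w$. We integrate first over $w$ in the first and third terms, and over $u$ in the second. The three terms give
\begin{equation}
S-\tfrac{19}{12}\ln S-\tfrac{115}{144}\,,\qquad\tfrac16\ln S-\tfrac{11}{72}\,,\qquad-2S+\tfrac{19}6\ln S+\tfrac{25}{18}\,.
\end{equation}
The linear divergences cancel against the pole term, and the total is $\frac92-6\ln S=\frac12-3\cL$.

The second derivation uses conformal symmetry, which is not yet broken by the running of the couplings at this order (see \cite{Gillioz} for conformal Wightman functions in momentum space). Put $O^\dagger$ at the origin. The exchange graphs give an anomalous dimension to $O$ but not to $J$. They must therefore multiply the free correlator in position space by
\begin{equation}\label{cft}
\frac{\kappa_i}{16\pi^2}\Big[\gamma_i\ln\frac{\tilde\mu^2x_1^2x_2^2}{x_{12}^2}+c_i\Big]\,,\qquad\tilde\mu=\tfrac12\bar\mu e^{\gamma_E}\,.
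\end{equation}
We fix the constants in the limit $x_1\ll x_2$, where the second triangle takes its large-$L$ form. The first loop then receives the correction $-e^2\int_L\Delta\,\Sigma_\mu V_g^\mu/L^2$, or $\kappa_\lambda\int_LV_\lambda/L^2$. The $L$ integral is a massless one-loop integral. After subtraction of the pole it multiplies the integrand of $I$ by $\kappa_i/16\pi^2$ times
\begin{equation}
2\ln\frac{-p^2}{\bar\mu^2}+\ln\frac{-r^2}{\bar\mu^2}\quad(i=g)\,,\qquad\quad2-\ln\frac{-r^2}{\bar\mu^2}\quad(i=\lambda)\,.
\end{equation}
In position space the logarithm becomes $-\ln\tilde\mu^2x_1^2$ on the Higgs line and $1-\ln\tilde\mu^2x_1^2$ on the lepton line. Hence $(\gamma_g,c_g)=(-3,2)$ and $(\gamma_\lambda,c_\lambda)=(1,2)$.

In vacuum $\cS$ is the Wightman function $\langle JO^\dagger J\rangle$, because $O^\dagger$ at zero momentum annihilates the vacuum. The Wightman transform of $(x^2)^{-\nu}$ is
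\begin{equation}\label{FT}
2\pi^3\,4^{2-\nu}\,\theta(k^0)\,\theta(k^2)\,\frac{(k^2)^{\nu-2}}{\Gamma(\nu)\Gamma(\nu-1)}\,.
\end{equation}
Each $\ln\tilde\mu^2x_{1,2}^2$ multiplies a loop $\slashed x/x^6$ and gives a factor $\cL+\frac32$. The term $\ln\tilde\mu^2x_{12}^2$ is convolved with $s^2\propto K^2$, the transform of $1/x^6$, and gives $\cL+\frac52$. The bracket in eqn.~\eqref{cft} thus becomes $\gamma_i(\cL+\frac12)+c_i$, and
\begin{equation}\label{vac}
\frac{4(\cS_g+\cS_\lambda)}{M^2}\bigg|_{T=0}=\frac{e^2(\frac12-3\cL)-\lambda(5+2\cL)}{16\pi^2}\,.
\end{equation}
The gauge term agrees with the direct integration.\footnote{As we recall it, the expression in \cite{BS} agrees with eqn.~\eqref{vac} except for an additional $-8\ln2$ in the gauge bracket. We have not rechecked that expression. Neither derivation given here produces such a term, and the thermal corrections below do not depend on this point.}

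\section{\label{sec:low}Low temperature expansion}

Let $T\ll M$ and $|{\bf k}|\lesssim M$. Up to exponentially small terms $X$ then takes its vacuum value. The thermal part $Y_T=Y-Y_0$ is exponentially small unless one of the particles on the cut is soft. The temperature can enter eqn.~\eqref{real} in three ways.

The first is through $f_B(l^0)$ at $|l^0|\lesssim T$. If $L$ is soft, then $Z=Z_0$ is real and there is no pole, by eqn.~\eqref{Z0}. If ${\bf l}$ is hard, $L$ is far from the light cone and $Z$ is again real. There is thus no contribution from thermal gauge bosons.

The second is through the region where $B$ is soft. This is the only place where the thermal part of $f_F(b^0)$ matters, since it multiplies $Z^2-X^2$. The region has volume $O(T^4)$, with $X=O(1/T)$ and $Y=O(T)$, and it contributes at order $T^4$.

The third is through $Y_T$ at hard $B$ with $B^2=O(T)$, where the statistical factor in front of $Z^2$ is $-1$. Two observations control this region. By eqn.~\eqref{Yker} every kernel is proportional to $b_\pm$, so the product of two kernels contains a factor $b_+b_-=B^2$. Moreover, at fixed $B^2$ the poles at $L^2=0$ and $d_{p,r}=0$ and the branch point at $l_+=0$ all lie on the same side of the $b^0$ contour. The contour can be kept at a distance $O(M)$ from them, and we may expand in soft momenta under the integral. The term $Y_T^2$ has one factor $T$ from each $Y_T$, one from $B^2$ and one from the range of $B^2$. It is of order $T^4$.

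Through order $T^3$ only the term $2Z_0\cdot Y_T$ remains. It is linear in the distribution functions, and its kernel is Lorentz invariant, so we can evaluate it for ${\bf k}=0$. Let $\omega$ be the energy of the soft particle, which is negative for absorption, and let $a/2$ be that of the hard one. Then $B^2=2a\omega\xi$ with $0<\xi<1$, and eqn.~\eqref{measure} gives
\begin{equation}\label{lin}
4\,\delta\cS_i=-\frac2{\pi^2}\int_{-\infty}^\infty\!d\omega\,|\omega|\,\big[f_B(|\omega|)F_i^\phi(\omega)-f_F(|\omega|)F_i^\ell(\omega)\big]\,,\qquad
F_i=\frac1\pi\int\! da\,a\int_0^1\!d\xi\,\Im\big\{\cD_iZ_0\cdot\cY\big\}\,.
\end{equation}
The superscript indicates which particle is soft.

The function $F$ is \textit{not} smooth at $\omega=0$, because $Z_0=X+Y_0$ for $\omega>0$ but $Z_0=X$ for $\omega<0$. To isolate this effect we write
\begin{equation}
Z_0=\bar Z-\theta(-\omega)\bar Y\,.
\end{equation}
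Here $\bar Z$ is the forward-cone expression for $Z_0$ with $Q+Q'$ replaced by $\frac12\ln|b_-/b_+|$. The remainder $\bar Y$ is eqn.~\eqref{Y0} with $Q'$ replaced by $-\Lambda/2$, where $\Lambda=\ln l_+-\ln(-l_-)$. For $\omega\to0$ we have
\begin{equation}
b_+=2l=2b^0=a\,,\qquad b_-=B^2/a\,,\qquad L^2=d\equiv1-a-i0\,,\qquad\Lambda=\ln(a-1+i0)\,.
\end{equation}
The components of eqn.~\eqref{Yker} which contribute at the order needed are
\begin{align}
\text{soft Higgs }(c\to1):&\quad\cY_+=-a\,,&\hat y_+&=a/d\,,&\cY_{\lambda+}&=a/d\,,\nonumber\\
\text{soft lepton }(c\to-1):&\quad\cY_-=-b_-\,,&\hat y_-&=-b_-(1+a)/d\,,&\cY_{\lambda-}&=b_-\,.
\end{align}

Since $\bar Z$ is real and $\bar Z_\pm\propto L^2$, its contribution to $F$ is the residue at $a=1$. The logarithm in $\bar Z$ comes with a factor $B^2$, so this residue has the form $F(0)+\omega\,({\rm const}+{\rm const}\cdot\ln|\omega|)+O(\omega^2\ln|\omega|)$. The odd terms drop out of eqn.~\eqref{lin}. At $\omega=0$ only $\bar z_-=\bar Z_{\lambda-}=-1/a$ contribute, so that $\cD_i\bar Z\cdot\cY=-\kappa_i/2d$ for a soft Higgs. Therefore
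\begin{equation}\label{F0}
F_i^\phi(0)=-\kappa_i/2\,,\qquad F_i^\ell(0)=0\,.
\end{equation}

For the remainder, eqn.~\eqref{Y0} gives
\begin{equation}
\bar Y_\pm=-b_\pm\frac{a+d\Lambda}{a^2}\,,\quad\bar y_+=\bar Y_{\lambda+}=-\frac{a+\Lambda}a\,,\quad\bar y_-=b_-\frac{3a+(3-a)\Lambda}{a^2}\,,\quad\bar Y_{\lambda-}=b_-\frac{a+d\Lambda}{a^2}\,.
\end{equation}
With eqn.~\eqref{squares} we find $-\cD_i\bar Y\cdot\cY=\kappa_iB^2H_i/2a^2$, where
\begin{equation}
H_g^\phi=-\frac{a+(1+a)\Lambda}d\,,\quad H_g^\ell=a+\frac{(1-3a)\Lambda}d\,,\quad H_\lambda^\phi=-\frac ad-\Lambda\,,\quad H_\lambda^\ell=a+\Lambda\,.
\end{equation}
It adds $\kappa_i\,\omega\,\theta(-\omega)\,\varphi_i$ to $F_i$, with $\varphi_i=(2\pi)^{-1}\int_0^\infty da\,\Im H_i$. The integrals of $\Im(a/d)$, $\Im\Lambda$ and $\Im(\Lambda/d)$ are $\pi$, $\pi$ and $0$. The last one follows from $\Lambda/d=-\partial_a\Lambda^2/2$. Hence
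\begin{equation}\label{phi}
\varphi_g^\phi=0\,,\qquad\varphi_g^\ell=\tfrac32\,,\qquad\varphi_\lambda^\phi=-1\,,\qquad\varphi_\lambda^\ell=\tfrac12\,.
\end{equation}

For a moving neutrino $\omega$ is replaced by $K\cdot P/M$, where $P$ is the soft momentum. The average over its direction turns one power of $\omega$ into $E|{\bf P}|/M$. Inserting eqns.~\eqref{F0} and \eqref{phi} into eqn.~\eqref{lin} we obtain
\begin{equation}\label{Sth}
\frac{4\,\delta\cS_i}{M^2}=\kappa_i\bigg[\frac{T^2}{3M^2}+\frac{\zeta(3)}{\pi^2}\big(4\varphi_i^\phi-3\varphi_i^\ell\big)\frac{ET^3}{M^4}\bigg]+O\Big(\frac{T^4}{M^4}\Big)\,.
\end{equation}
Here and below the remainder is understood up to logarithms.

The coefficient $\varphi_\lambda^\ell$ can be checked without using eqn.~\eqref{real}. A thermal lepton leaves the Higgs part of the graph unchanged, so eqn.~\eqref{cft} still applies. The terms $\ln x_{1,2}^2$ give products of two-point cuts, which contain no odd powers of $T$. By eqn.~\eqref{FT}, the term $-\ln x_{12}^2$ convolves the leading-order result with $32\pi^3\delta'(L^2)$. The part of $s^2(B)$ linear in $f_F$ is $-(B^2/2l)\int_{b_-/2}d\omega\,f_F$ for $B^2>0$, and it vanishes for $B^2<0$. The convolution gives $-4\int d\omega\,\omega^2f_F$. Thus $4\,\delta\cS_\lambda=3\lambda\zeta(3)T^3/\pi^2$, as in eqn.~\eqref{Sth}.

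Finally we include the factorizable graphs. Since the leading-order $s$ is parallel to $K$, they change $\cS$ by $2\delta_N$ and $K\cdot s$ by $\delta_N$ in relative terms. Here $\delta_N$ is the correction to the production rate \cite{Salvio,LS},
\begin{equation}
\delta_N=\frac{(g_1^2+3g_2^2)(\frac{29}8+\frac34\cL)-h_t^2(\frac{21}2+3\cL)}{16\pi^2}-\lambda\frac{T^2}{M^2}+O\Big(\frac{T^4}{M^4}\Big)\,.
\end{equation}
The CP-violating parameter becomes
\begin{align}\label{final}
\frac{\epsilon^{th}}{\epsilon^{vac}}={}&1+\frac{30g_1^2+88g_2^2-84h_t^2-40\lambda}{128\pi^2}+\frac{3g_2^2-6h_t^2-4\lambda}{32\pi^2}\,\ln\frac{\bar\mu^2}{M^2}\nonumber\\
&+\bigg[\frac{g_1^2+g_2^2}{12}-\frac{5\lambda}3\bigg]\frac{T^2}{M^2}
+\frac{\zeta(3)}{\pi^2}\bigg[11\lambda-\frac98\big(g_1^2+g_2^2\big)\bigg]\frac{ET^3}{M^4}+O\Big(g^2\frac{T^4}{M^4}\Big)\,.
\end{align}
The logarithm cancels the known running $16\pi^2\,d\ln C/d\ln\bar\mu=-3g_2^2+6h_t^2+4\lambda$ \cite{Antusch}. This also tests the group factor in eqn.~\eqref{e2}.

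The quadratic term can be compared with eqns.~(4.7), (4.9) and (4.11) of \cite{BBV}. These give the relative correction $[(g_1^2+2g_2^2)/12-8\lambda/3]\,T^2/M^2$ to the CP-odd rate. Our result for $4\cS/M^2$ is $[(g_1^2+g_2^2)/12-8\lambda/3]\,T^2/M^2$. The terms in $g_1^2$ and $\lambda$ agree, but the SU(2) terms do not. For the rate defined in section \ref{sec:def}, the equality of the two gauge coefficients follows from group theory. The factorizable graphs have no gauge term at this order, and all other gauge graphs are proportional to $g_1^2+g_2^2$. In \cite{BBV} the asymmetry is defined by sorting cuts into leptonic and antileptonic ones. We have not identified the step at which the difference arises.

The cubic term is of a new kind. In the production rate the power corrections are expectation values of local gauge-invariant operators \cite{CH,LS}. Those of dimension three are currents, which vanish in a symmetric plasma. The cubic term is instead proportional to the number of particles \textit{plus} antiparticles. It can arise because the Weinberg operator carries zero momentum and need not act close to the decay vertex. A decay product can scatter through it off a thermal particle into a collinear pair. The invariant mass squared of this pair is of order $MT$, so it forms over a distance $1/T$ rather than $1/M$. The gauge part of the cubic term has the opposite sign to the quadratic one, and their ratio is about $1.6\,T/M$ in magnitude.

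\section{\label{sec:kin}Kinetic equations}

Close to equilibrium the distribution $f_N$ and the charge densities $n_a$ obey linear equations \cite{BS}. In terms of eqn.~\eqref{eps} they take the form
\begin{subequations}
\begin{align}
\big(\partial_t-H|{\bf k}|\,\partial_{|{\bf k}|}\big)f_N&=-\gamma_N\,(f_N-f_N^{eq})\,,\\
(\partial_t+3H)\,n_a&=2\int\!\frac{d^3k}{(2\pi)^3}\,\epsilon_a^{th}\,\gamma_N\,(f_N-f_N^{eq})-\sum_b\gamma_{ab}\,n_b\,.
\end{align}
\end{subequations}
Here $H$ is the Hubble rate, and the CP-violating feedback of the charges on $f_N$ has been dropped. The washout rates $\gamma_{ab}$ are given through order $g^2$ in \cite{BL}. The source vanishes in equilibrium, and its temperature dependence is that of $\cS$, which is the same for all flavours. Scatterings with top quarks and gauge bosons, three-body decays, virtual corrections and thermal masses are all contained in eqn.~\eqref{main} to order $g^2$. They must not be added separately. For non-relativistic neutrinos one may set $E=M$ in eqn.~\eqref{final}, since the thermal average of $E-M$ affects only the $T^4$ term.

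\section{Conclusions}

We have extended the medium correction to the CP-violating parameter to next-to-leading order in the Standard Model couplings, for hierarchical Majorana masses and without an expansion in $T/M$. The top-quark corrections are fixed entirely by the two-point spectral function. The gauge and Higgs self-interactions give an additional exchange term, which is a finite integral over two causal two-body cuts. In vacuum it agrees with an independent calculation based on conformal symmetry. At low temperature it gives the closed expression \eqref{final}, in which the SU(2) term of order $T^2$ differs from the published one and a non-local term of order $T^3$ appears.

For $T\ll M$ these corrections are small. With $g_1^2+g_2^2\simeq0.5$ the gauge terms in the second line of eqn.~\eqref{final} stay below one percent for $T<M/3$. We have not evaluated eqn.~\eqref{main} numerically at $T\sim M$, nor computed the terms of order $T^4$. The regime $M\lesssim gT$ requires resummation, and nearly degenerate masses require a separate treatment.

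\begin{thebibliography}{99}
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B {\bf 174}, 45 (1986).
\bibitem{Covi} L.~Covi, N.~Rius, E.~Roulet and F.~Vissani, Phys.\ Rev.\ D {\bf 57}, 93 (1998).
\bibitem{Giudice} G.~F.~Giudice, A.~Notari, M.~Raidal, A.~Riotto and A.~Strumia, hep-ph/0310123.
\bibitem{GHK} M.~Garny, A.~Hohenegger and A.~Kartavtsev, arXiv:1002.0331.
\bibitem{Beneke} M.~Beneke, B.~Garbrecht, M.~Herranen and P.~Schwaller, arXiv:1002.1326.
\bibitem{Anisimov} A.~Anisimov, W.~Buchm\"uller, M.~Drewes and S.~Mendizabal, arXiv:1012.5821.
\bibitem{Other} B.~Garbrecht, arXiv:1011.3122.
\bibitem{Kiessig} C.~Kiessig and M.~Pl\"umacher, arXiv:1111.1231.
\bibitem{Frossard} T.~Frossard, M.~Garny, A.~Hohenegger, A.~Kartavtsev and D.~Mitrouskas, arXiv:1211.2140.
\bibitem{GKT} B.~Garbrecht, P.~Klose and C.~Tamarit, arXiv:1904.09956.
\bibitem{Salvio} A.~Salvio, P.~Lodone and A.~Strumia, arXiv:1106.2814.
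\bibitem{LS} M.~Laine and Y.~Schr\"oder, arXiv:1112.1205.
\bibitem{Laine} M.~Laine, arXiv:1307.4909.
\bibitem{BS} D.~B\"odeker and M.~Sangel, arXiv:1702.02155.
\bibitem{BBV} S.~Biondini, N.~Brambilla and A.~Vairo, arXiv:1608.01979.
\bibitem{Fong} C.~S.~Fong, M.~C.~Gonzalez-Garcia and J.~Racker, arXiv:1010.2209.
\bibitem{Racker} J.~Racker, arXiv:1811.00280.
\bibitem{Blazek} T.~Bla\v zek and P.~Mat\'ak, arXiv:2104.06395.
\bibitem{BSW} D.~B\"odeker, M.~Sangel and M.~W\"ormann, arXiv:1510.06742.
\bibitem{Weldon} H.~A.~Weldon, Phys.\ Rev.\ D {\bf 28}, 2007 (1983).
\bibitem{Laine22} M.~Laine, arXiv:2203.05772.
\bibitem{Gillioz} M.~Gillioz, arXiv:1909.00878.
\bibitem{Antusch} S.~Antusch, M.~Drees, J.~Kersten, M.~Lindner and M.~Ratz, hep-ph/0108005.
\bibitem{CH} S.~Caron-Huot, arXiv:0903.3958.
\bibitem{BL} D.~B\"odeker and M.~Laine, arXiv:1403.2755.
\end{thebibliography}

\end{document}
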